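\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Uniqueness for 3d nonlinear wave systems]{The threshold for unconditional uniqueness for nonlinear wave systems in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Smith and D.~Tataru proved that quasilinear wave systems in three space dimensions are locally well-posed in $H^s\times H^{s-1}$ for $s>2$, the solution being unique among those with gradient in $L^2_tL^\infty_x$. We remove this side condition. For semilinear systems we prove that uniqueness persists at $s=2$, where well-posedness fails by the counterexamples of H.~Lindblad. We also show that the exponent $2$ cannot be lowered: for every $s<2$, the system $\square v=0$, $\square w=\partial_tv\,\partial_tw$ with complex unknowns has infinitely many solutions in $C([0,1];H^s\times H^{s-1})$ with the same data. The threshold for uniqueness thus lies half a derivative above scaling.
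\end{abstract}

\maketitle

\section{Introduction}

We study systems of wave equations in three space dimensions of the form
\begin{equation}\label{QL}
g^{\alpha\beta}(u)\,\partial_\alpha\partial_\beta u=q(u)(\partial u,\partial u),
\end{equation}
with Cauchy data
\begin{equation}\label{Data}
u[0]=(u_0,u_1)\in\Hs^s:=H^s(\R^3)\times H^{s-1}(\R^3).
\end{equation}
The unknown $u(t,x)$ takes values in $\R^d$, $\partial u$ is its space-time gradient, and $u[t]=(u(t),\partial_tu(t))$. The symmetric matrix $g^{\alpha\beta}(u)$ has signature $(+,-,-,-)$ and $g^{00}=1$, and $q(u)$ is an $\R^d$-valued bilinear form. We assume that $g$, $g^{-1}$ and $q$ are smooth and bounded together with their derivatives. No null condition is imposed. When $g$ is the Minkowski metric we have the semilinear system
\begin{equation}\label{SL}
\square u=q(u)(\partial u,\partial u)\qquad(\square=\partial_t^2-\Delta).
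\end{equation}

The scaling exponent is $s=3/2$. Local well-posedness for $s>5/2$ is classical~\cite{HKM}. The range $s>2$ was reached for \eqref{SL} by G.~Ponce and T.~Sideris~\cite{PS}, and for \eqref{QL}, after the works \cite{BC,T,KR}, by H.~Smith and D.~Tataru~\cite{ST}. H.~Lindblad~\cite{L1,L2} showed that well-posedness fails in general at $s=2$.

The uniqueness statement in \cite{ST} is subject to the condition $\partial u\in L^2_tL^\infty_x$, which follows from Sobolev embedding only if $s>5/2$. The equation, however, makes sense for every $u$ with
\begin{equation}\label{Class}
(u,\partial_tu)\in L^\infty([0,T];\Hs^s)
\end{equation}
as soon as $s>3/2$. It then gives $\partial_t^2u\in L^\infty H^{s-2}$, so $u[t]$ is weakly continuous in $\Hs^s$ and \eqref{Data} is meaningful. We speak of \emph{unconditional uniqueness} if the data determine the solution in the class \eqref{Class}.

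Uniqueness theorems of this kind were proved by Y.~Zhou~\cite{Z} for semilinear systems with null structure, and by K.~Hidano, J.-C.~Jiang, S.~Lee and C.~Wang~\cite{HJLW} for scalar semilinear equations in radial symmetry with $s>3/2$. In the opposite direction, P.~Qu and M.~Zhang~\cite{QZ} recently used convex integration to construct non-unique solutions of one-dimensional equations of type \eqref{SL}. Those solutions are obtained in $C^\beta$, $\beta<1$, and the nonlinearity is defined in a generalized sense. Here we locate the threshold for general systems.

\begin{theorem}\label{Thm-QL}
Let $s>2$. Then \eqref{QL}, \eqref{Data} has at most one solution in the class \eqref{Class}.
\end{theorem}

\begin{theorem}\label{Thm-SL}
Let $s=2$. Then \eqref{SL}, \eqref{Data} has at most one solution in the class \eqref{Class}.
\end{theorem}

\begin{theorem}\label{Thm-non}
Let $s<2$ and let $k\ge2$ be an integer. There are complex-valued functions $v$, $w$ solving
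\begin{equation}\label{Model}
\square v=0,\qquad \square w=\partial_tv\,\partial_tw
\end{equation}
on $[0,1]\times\R^3$, such that $v[\cdot]\in C([0,1];\Hs^s)$, $w\in C^k([0,1]\times\R^3)$, $w$ is supported in $\{\abs{x}\le t\}$, and $w$ does not vanish identically on any slab $[0,T]\times\R^3$, $T>0$.
\end{theorem}

The pairs $(v,cw)$, $c\in\C$, all solve \eqref{Model} with the same data, and \eqref{Model} is of the form \eqref{SL} with $d=4$. Hence unconditional uniqueness holds for all systems \eqref{SL} exactly when $s\ge2$. For the class of all systems \eqref{QL}, only the single value $s=2$ is left undecided. We make no claim about real scalar equations below $s=2$.

Theorem~\ref{Thm-QL} follows from the Strichartz estimates of \cite{ST}, applied to the difference of two solutions and interpolated with \eqref{Class}. For Theorem~\ref{Thm-SL} we improve the regularity of an arbitrary solution by repeated use of a bilinear estimate, a method due to Zhou~\cite{Z} and also used by S.~Selberg and A.~Tesfahun~\cite{SeT}. We run the iteration on frequency-dependent time intervals, as in \cite{BC,T}. Infinitely many steps reduce the loss from a power to one logarithm, which is what an argument of Yudovich type~\cite{Y} can absorb.

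In Theorem~\ref{Thm-non} the function $w$ comes in from infinite frequency at $t=0$. This also happens in linear counterexamples such as \cite{CJS}, but here the coefficient must itself be a free wave. We take it self-similar under a combination of dilations and Lorentz boosts, the symmetries behind the examples in \cite{L1}. Its imaginary part holds a Gaussian beam (see \cite{R}) on a stable orbit issuing from the origin, and its real part amplifies the beam.

We use the following notation. The inequality $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $g$, $q$, $s$ and on the norms \eqref{Class} of the solutions at hand, and $X\approx Y$ means that both $X\lesssim Y$ and $Y\lesssim X$. We put $D=-i\nabla$ and $\angles{\xi}=(1+\abs{\xi}^2)^{1/2}$. In Sections~\ref{Sec-est} and~\ref{Sec-uniq}, $f=\sum f_\lambda$ is the inhomogeneous Littlewood--Paley decomposition in $x$, with $\lambda=1,2,4,\dots$, and $\Pi_\Lambda$ is the sharp Fourier projection onto $\abs{\xi}\le\Lambda$.

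\section{Linear and bilinear estimates}\label{Sec-est}

We need the following part of the main theorem of \cite{ST}. See \cite[Section~1.2]{AIT} for the statement of that theorem with vector-valued $u$.

\begin{theorem}[Smith--Tataru]\label{Thm-ST}
Let $s>2$ and $M>0$. There exist $T_0,C>0$ such that for data of norm at most $M$ in $\Hs^s$, the system \eqref{QL} has a solution $u$ with $u[\cdot]\in C([0,T_0];\Hs^s)$ and
$$
\norm{u[\cdot]}_{L^\infty\Hs^s}+\norm{\partial u}_{L^2L^\infty}\le C.
$$
For each $t_0\in[0,T_0]$ and each choice of $\varphi[t_0]\in\Hs^1$, the equation $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta\varphi=0$ has a solution with $\varphi[\cdot]\in C([0,T_0];\Hs^1)$ such that, for every $\delta>0$,
\begin{equation}\label{Strichartz}
\norm{\varphi[\cdot]}_{L^\infty\Hs^1}+\norm{\angles{D}^{-\delta}\varphi}_{L^2L^\infty}+\norm{\angles{D}^{-1-\delta}\partial\varphi}_{L^2L^\infty}\le C_{\delta,M}\norm{\varphi[t_0]}_{\Hs^1}.
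\end{equation}
\end{theorem}

Since $\partial(g(u))\in L^1L^\infty$, the usual energy inequality shows that finite energy solutions of the linear equation are unique. In particular, Duhamel's formula applies to them.

Next we turn to the flat wave operator. For an interval $I$ with $\abs{I}\le1$, set
$$
\norm{\varphi}_{S^\rho(I)}=\sup_{t\in I}\norm{\varphi[t]}_{\Hs^{1+\rho}}+\norm{\square\varphi}_{L^1(I;H^\rho)}.
$$
By the energy inequality,
\begin{equation}\label{Energy}
\norm{\varphi}_{S^\rho(I)}\lesssim\norm{\varphi[t_0]}_{\Hs^{1+\rho}}+\norm{\square\varphi}_{L^1(I;H^\rho)}\qquad(t_0\in I).
\end{equation}
The next lemma is an $L^2$ estimate of the type introduced by S.~Klainerman and M.~Machedon~\cite{KM}. We give the proof because the power of the logarithm matters.

\begin{lemma}\label{Lemma-bil}
Let $0\le\rho\le1$ and $\Lambda\ge2$. If $\varphi=\Pi_\Lambda\varphi$ and $\psi=\Pi_\Lambda\psi$, then
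$$
\norm{\partial\varphi\otimes\partial\psi}_{L^2(I;H^\rho)}\lesssim(\log\Lambda)^{1/2}\norm{\varphi}_{S^1(I)}\norm{\psi}_{S^\rho(I)}.
$$
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may replace $\partial\varphi$ and $\partial\psi$ by $F=e^{\pm_1it\abs{D}}f$ and $G=e^{\pm_2it\abs{D}}h$, and the norms on the right by $\norm{f}_{H^1}$ and $\norm{h}_{H^\rho}$. We claim that
\begin{equation}\label{Dyadic}
\norm{F_\mu G_\lambda}_{L^2(\R^{1+3})}\lesssim\min(\mu,\lambda)\norm{f_\mu}_{L^2}\norm{h_\lambda}_{L^2}.
\end{equation}
For $\mu\approx\lambda$ this follows from the $L^4$ Strichartz inequality. By symmetry it remains to treat $\mu\ll\lambda$. By Plancherel and Cauchy--Schwarz, the square of the constant is then bounded by a multiple of
$$
\sup_{\tau\in\R,\ \abs{\xi}\approx\lambda}\int_{\abs{\eta}\le2\mu}\delta\bigl(\tau\mp_1\abs{\eta}\mp_2\abs{\xi-\eta}\bigr)\,d\eta .
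$$
In the variables $r=\abs{\eta}$, $r'=\abs{\xi-\eta}$ we have $d\eta=2\pi rr'\abs{\xi}^{-1}dr\,dr'$ and $r'\approx\abs{\xi}$. So the integral is $O(\mu^2)$, which proves \eqref{Dyadic}.

Put $a_\mu=\mu\norm{f_\mu}_{L^2}$ and $b_\lambda=\lambda^\rho\norm{h_\lambda}_{L^2}$. Since $0\le\rho\le1$, \eqref{Dyadic} gives $\norm{F_\mu G_\lambda}_{L^2H^\rho}\lesssim a_\mu b_\lambda$ for all $\mu,\lambda$. The terms with $\mu\approx\lambda$ sum to $O(\norm{a}_{\ell^2}\norm{b}_{\ell^2})$. The other terms have frequency $\approx\max(\mu,\lambda)$, so by orthogonality they sum to $O(\norm{a}_{\ell^1}\norm{b}_{\ell^2}+\norm{a}_{\ell^2}\norm{b}_{\ell^1})$. Each sequence has $O(\log\Lambda)$ nonzero terms, and the lemma follows.
\end{proof}

The last estimate will be used to correct an approximate solution. Let
$$
\Gamma=\{(t,x):\abs{x}<t\le1\},\qquad\sigma=t^2-\abs{x}^2.
$$
We call $F\in C^\infty(\Gamma)$ \emph{flat} if $\abs{\partial^\alpha F}\le C_{\alpha,N}\sigma^N$ for all $\alpha$ and $N$. Extended by zero, a flat function is smooth on $[0,1]\times\R^3$.

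\begin{lemma}\label{Lemma-flat}
Let $V\in C^\infty(\Gamma;\C)$ satisfy, for some $K\ge0$ and all $\alpha$,
\begin{equation}\label{Vbounds}
\re V\le\frac Kt,\qquad\abs{\partial^\alpha V}\le C_\alpha\sigma^{-1-\abs{\alpha}},
\end{equation}
and put $L_V=\square-V\partial_t$. For every flat $F$ there is a flat $f$ with $L_Vf=F$.
\end{lemma}

\begin{proof}
Suppose first that $f$ is smooth and supported in $\Gamma_j=\Gamma\cap\{\sigma\ge1/j\}$. With $e=\frac12\abs{\partial f}^2$ and $J=\re(\overline{\partial_tf}\,\nabla f)$ we have
$$
\partial_t(\sigma^{-N}e)-\nabla\cdot(\sigma^{-N}J)+2N\sigma^{-N-1}(te+x\cdot J)=\sigma^{-N}\re(\overline{\partial_tf}\,\square f).
$$
Since $\abs{J}\le e$, we have $2(te+x\cdot J)/\sigma\ge2e/(t+\abs{x})\ge e/t$. Integration over $\Gamma$ therefore gives
$$
N\int_\Gamma\sigma^{-N}\frac et\le\int_\Gamma\sigma^{-N}\Bigl(\frac{2Ke}t+\sqrt{2e}\,\abs{L_Vf}\Bigr).
$$
We bound $f$ itself by integrating $\partial_tf$ in time, using that $\sigma$ increases with $t$. For $N\ge2K+1$ we obtain
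\begin{equation}\label{Weighted}
\int_\Gamma\sigma^{-N}\bigl(\abs{f}^2+\abs{\partial f}^2\bigr)\lesssim\int_\Gamma\sigma^{-N}\abs{L_Vf}^2,
\end{equation}
uniformly in $j$.

Now let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $f_j$ solve
$$
\square f_j-\chi(2j\sigma)V\partial_tf_j=\chi(j\sigma)F,\qquad f_j[0]=0,
$$
where the coefficient and the source are extended by zero outside $\Gamma$, and so are smooth. By finite speed of propagation $f_j$ is supported in $\Gamma_j$, hence $L_Vf_j=\chi(j\sigma)F$. The right side is flat uniformly in $j$. Apply \eqref{Weighted} to $\partial^\alpha f_j$, using
$$
L_V\partial^\alpha f_j=\partial^\alpha L_Vf_j+\sum_{\beta<\alpha}\binom\alpha\beta\partial^{\alpha-\beta}V\,\partial_t\partial^\beta f_j .
$$
By \eqref{Vbounds} and induction on $\abs{\alpha}$, the functions $\sigma^{-N}\partial^\alpha f_j$ are bounded in $L^2(\Gamma)$ uniformly in $j$, for all $\alpha$ and $N$. By Sobolev embedding on $[0,1]\times\R^3$ they are also uniformly bounded in $L^\infty$. A subsequence of $(f_j)$ then converges to the required solution.
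\end{proof}

\section{Proof of uniqueness}\label{Sec-uniq}

Let $M$ bound the norms \eqref{Class} of the given solutions. By weak continuity this bound holds at every time. It is therefore enough to prove Theorems~\ref{Thm-QL} and~\ref{Thm-SL} on an interval $[0,T]$, with $T\le1$ small depending on $M$, and then to repeat the argument.

\subsection{Estimate for the difference when $s>2$}
We may assume $2<s<3$. Let $u'$ be any solution in the class \eqref{Class}, and let $u$ be the solution from Theorem~\ref{Thm-ST} with the same data. We show that $w=u'-u$ vanishes. It has zero data and solves $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta w=F$, where
$$
F=\bigl(g^{\alpha\beta}(u)-g^{\alpha\beta}(u')\bigr)\partial_\alpha\partial_\beta u'+q(u')(\partial u',\partial u')-q(u)(\partial u,\partial u).
$$
As $g^{00}$ is constant,
\begin{equation}\label{Fpointwise}
\abs{F}\lesssim\abs{w}\abs{\nabla\partial u'}+\abs{\partial w}^2+\abs{w}\abs{\partial u}^2+\abs{\partial u}\abs{\partial w}.
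\end{equation}
In particular $F\in L^\infty L^2$. Set $\delta=1/p=(s-2)/3$ and
$$
Z(t)=\norm{w[t]}_{\Hs^1}+\norm{\angles{D}^{-\delta}w(t)}_{L^\infty}+\norm{\angles{D}^{-1-\delta}\partial w(t)}_{L^\infty}.
$$
For $T\le T_0$, Duhamel's formula and \eqref{Strichartz} give
\begin{equation}\label{Zest}
\mathcal Z:=\sup_{[0,T]}\norm{w[t]}_{\Hs^1}+\norm{Z}_{L^2(0,T)}\lesssim\norm{F}_{L^1([0,T];L^2)}<\infty.
\end{equation}

Interpolating between $L^2$ and $L^\infty$, and using in the second line that $w[t]$ is bounded in $\Hs^s$, we find
\begin{align*}
\norm{w_\lambda}_{L^p}&\le\norm{w_\lambda}_{L^2}^{2\delta}\norm{w_\lambda}_{L^\infty}^{1-2\delta}\lesssim\lambda^{-\delta}Z,\\
\norm{\partial w_\lambda}_{L^4}^2&\le\norm{\partial w_\lambda}_{L^2}\norm{\partial w_\lambda}_{L^\infty}\lesssim\lambda^{1-s}\lambda^{1+\delta}Z=\lambda^{-2\delta}Z.
\end{align*}
Summation in $\lambda$ gives $\norm{w}_{L^p}+\norm{\partial w}_{L^4}^2\lesssim Z$. This controls the first two terms in \eqref{Fpointwise}, because $\nabla\partial u'$ is bounded in $H^{s-2}\subset L^{\tilde p}$, where $1/p+1/\tilde p=1/2$. For the third term we use $H^1\subset L^6$. Thus
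$$
\norm{F(t)}_{L^2}\lesssim Z(t)+\norm{\partial u(t)}_{L^\infty}\norm{w[t]}_{\Hs^1},
$$
and \eqref{Zest} becomes $\mathcal Z\lesssim T^{1/2}\mathcal Z$. So $w=0$ if $T$ is small, and Theorem~\ref{Thm-QL} is proved.

\subsection{Estimate for $\square u$ when $s=2$}
Let $u$ solve \eqref{SL} with $\norm{u[t]}_{\Hs^2}\le M$. Write $\NL(u)=q(u)(\partial u,\partial u)$ and
$$
B(\Lambda)=\norm{\Pi_\Lambda\square u}_{L^2([0,T];H^1)}\qquad(\Lambda\ge2).
$$
Since $\NL(u)\in L^\infty L^2$, we have $B(\Lambda)\lesssim\Lambda$. We improve this to
\begin{equation}\label{Log}
B(\Lambda)\lesssim\log\Lambda,
\end{equation}
uniformly for $T\le1$.

Put $U=\Pi_{\Lambda^{3/2}}u$. By H\"older's inequality and Sobolev embedding,
$$
\norm{\NL(u)-\NL(U)}_{L^{3/2}}\lesssim\norm{\partial(u-U)}_{L^2}+\norm{u-U}_{L^3}\lesssim\Lambda^{-3/2}.
$$
As $L^{3/2}\subset H^{-1/2}$, it follows that
\begin{equation}\label{Trunc}
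\norm{\Pi_\Lambda(\NL(u)-\NL(U))}_{L^\infty H^\rho}\lesssim\Lambda^{\rho-1}\qquad(0\le\rho\le1).
\end{equation}

The integral of $\norm{\square U(t)}_{H^1}$ over $[0,T]$ is at most $T^{1/2}B(\Lambda^{3/2})$. So we can divide $[0,T]$ into at most $1+T^{1/2}B(\Lambda^{3/2})$ intervals $I$, on each of which
\begin{equation}\label{Partition}
\norm{U}_{S^1(I)}\le M+1.
\end{equation}
Since $q(U)-q(0)$ is bounded in $H^2$, multiplication by $q(U)$ is bounded on $H^\rho$ for $0\le\rho\le1$. Lemma~\ref{Lemma-bil} then gives $\norm{\NL(U)}_{L^2(I;H^1)}^2\lesssim\log\Lambda$. Summing over the intervals and using \eqref{Trunc} with $\rho=1$, we get
$$
1+B(\Lambda)\lesssim(\log\Lambda)^{1/2}\bigl(1+B(\Lambda^{3/2})\bigr)^{1/2}.
$$
In terms of $h(\Lambda)=(1+B(\Lambda))/\log\Lambda$, this reads $h(\Lambda)\le Ch(\Lambda^{3/2})^{1/2}$ with $C\ge1$. Iterating $j$ times and then using $h(\Lambda)\le C'\Lambda$, we obtain
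$$
h(\Lambda)\le C^2\bigl(C'\Lambda^{(3/2)^j}\bigr)^{2^{-j}}.
$$
The right side tends to $C^2$ as $j\to\infty$, which proves \eqref{Log}.

\subsection{Estimate for the difference when $s=2$}
Let $u,u'$ be two such solutions with the same data. Put
$$
w=u-u',\qquad U=\Pi_{\Lambda^{3/2}}u,\qquad U'=\Pi_{\Lambda^{3/2}}u',
$$
and let $0<\delta\le1$. By \eqref{Log} we can divide $[0,T]$ into
\begin{equation}\label{Count}
J\lesssim1+(T^{1/2}+\delta^{-1}T)\log\Lambda
\end{equation}
intervals $I=[t_j,t_{j+1}]$ such that $\abs{I}\log\Lambda\le\delta$ and \eqref{Partition} holds for both $U$ and $U'$. Write
\begin{align*}
\NL(U)-\NL(U')={}&\bigl(q(U)-q(U')\bigr)(\partial U,\partial U)\\
&+q(U')\bigl(\partial(U-U'),\partial U\bigr)+q(U')\bigl(\partial U',\partial(U-U')\bigr).
\end{align*}
We have $\norm{q(U)-q(U')}_{H^{5/3}}\lesssim\norm{U-U'}_{H^{5/3}}$, and functions in $H^{5/3}$ are multipliers of $H^{2/3}$. Hence Lemma~\ref{Lemma-bil} with $\rho=2/3$, and H\"older's inequality in time, give
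$$
\norm{\NL(U)-\NL(U')}_{L^1(I;H^{2/3})}\lesssim\delta^{1/2}\norm{U-U'}_{S^{2/3}(I)}.
$$
The function $U-U'-\Pi_\Lambda w$ has frequencies $\ge\Lambda$, so by \eqref{Partition} its $S^{2/3}(I)$ norm is $O(\Lambda^{-1/3})$. Combining this with \eqref{Energy} and \eqref{Trunc}, we get
$$
\norm{\Pi_\Lambda w}_{S^{2/3}(I)}\lesssim\norm{\Pi_\Lambda w[t_j]}_{\Hs^{5/3}}+\delta^{1/2}\norm{\Pi_\Lambda w}_{S^{2/3}(I)}+\Lambda^{-1/3}.
$$
Fix $\delta$, depending on $M$, so that the middle term can be absorbed. Induction over the intervals yields
$$
\sup_{[0,T]}\norm{\Pi_\Lambda w[t]}_{\Hs^{5/3}}\le C^J\Lambda^{-1/3},
$$
with $C$ independent of $\Lambda$ and $T$. By \eqref{Count}, $C^J\lesssim\Lambda^{1/6}$ if $T$ is small depending on $M$. Letting $\Lambda\to\infty$ we get $w=0$, and Theorem~\ref{Thm-SL} is proved.

\section{Proof of non-uniqueness}

In proving Theorem~\ref{Thm-non} we may assume $3/2<s<2$. Fix an odd integer $m$ with
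\begin{equation}\label{mChoice}
m(2-s)>\tfrac32,
\end{equation}
so that $m\ge5$, and put $n=(m+1)/2$. In the coordinates
$$
a=t-x_1,\qquad b=t+x_1,\qquad z=(x_2,x_3)
$$
we have $\square=4\partial_a\partial_b-\Delta_z$, $\partial_t=\partial_a+\partial_b$ and $\sigma=ab-\abs{z}^2$. The maps
$$
\Phi_\mu(a,b,z)=(\mu^ma,\mu b,\mu^nz)\qquad(\mu>0)
$$
preserve the cone $\{t>\abs{x}\}$ and take free waves to free waves. We first construct $V=\partial_tv$ from waves which are homogeneous under $\Phi_\mu$, and then solve $L_Vw=0$.

\subsection{Self-similar free waves}
For $\theta\in\R^2$ let
$$
\phi_\theta=a-2\theta\cdot z+\abs{\theta}^2b=(1+\abs{\theta}^2)\bigl(t-x\cdot\omega(\theta)\bigr),\qquad\omega(\theta)=\frac{(1-\abs{\theta}^2,2\theta)}{1+\abs{\theta}^2}\in S^2.
$$
Given a real function $f\in C_c^\infty(\R\times(\R^2\setminus\{0\}))$ and $\gamma\in\{1,2\}$, define
\begin{equation}\label{Vdef}
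G=\int_{\R^2}f(\phi_\theta,\theta)\,d\theta,\qquad V_\gamma[f]=\int_0^\infty\mu^{\gamma-1}\,G\circ\Phi_\mu\,d\mu .
\end{equation}
The function $G$ is a smooth free wave, bounded together with all its derivatives.

\begin{lemma}\label{Lemma-waves}
The function $V=V_\gamma[f]$ has the following properties.
\begin{itemize}
\item[(i)] In the cone $\{t>\abs{x}\}$ it is smooth, $\square V=0$ and $V\circ\Phi_\mu=\mu^{-\gamma}V$. In $\Gamma$ we have $\abs{\partial^\alpha V}\le C_\alpha\sigma^{-1-\abs{\alpha}}$.
\item[(ii)] If $\gamma=1$, then $\abs{V}\le C/t$ in $\Gamma$.
\item[(iii)] There is a free wave $v$ with $v[\cdot]\in C(\R;\Hs^s)$ and $\partial_tv=V$ in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants may depend on $f$ and $m$. Choose $R\ge1$ so that $f(r,\theta)$ is supported where $\abs{r}\le R$ and $1/R\le\abs{\theta}\le R$. Inside the cone,
\begin{equation}\label{Phase}
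\phi_\theta=\frac\sigma b+b\,\Bigl|\theta-\frac zb\Bigr|^2,\qquad\phi_\theta\ge\bigl(\sqrt a-\abs{\theta}\sqrt b\bigr)^2.
\end{equation}

(i) By \eqref{Phase}, $G\circ\Phi_\mu$ vanishes unless $\mu^m\le Rb/\sigma$. Moreover $\abs{\partial^\alpha(G\circ\Phi_\mu)}\le C_\alpha\max(1,\mu)^{m\abs{\alpha}}$. Since $b\le2$ and $\sigma\le1$ in $\Gamma$, and $\gamma\le m$, all the assertions follow.

(ii) By the identity in \eqref{Phase}, the integrand of $G$ is supported in the disc $\abs{\theta-z/b}^2\le R/b$. So $\abs{G}\lesssim1/b$, and if $b\ge4R^3$, then $G=0$ unless $1/(2R)\le\abs{z}/b\le2R$. The map $\Phi_\mu$ multiplies $b$ by $\mu$ and $\abs{z}/b$ by $\mu^{n-1}$. In the range $\mu\ge4R^3/b$, the integrand of $V$ is therefore $O(1/(\mu b))$, and it is supported where $\log\mu$ lies in an interval of bounded length. The range $\mu\le4R^3/b$ contributes $O(1/b)$ since $G$ is bounded. Hence $\abs{V}\lesssim1/b$, which suffices when $b\ge a$.

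If $b\le a$, the inequality in \eqref{Phase} shows that $G\circ\Phi_\mu=0$ unless $\mu^ma\lesssim1+\mu a$. As $t\le a\le2$, this gives $\abs{V}\lesssim a^{-1/m}\lesssim1/t$.

(iii) A change of variables in $\theta$ gives
$$
G\circ\Phi_\mu=\int f^\mu(\phi_\theta,\theta)\,d\theta,\qquad f^\mu(r,\theta)=\mu^{m-1}f(\mu^mr,\mu^{n-1}\theta).
$$
Let $\mu\ge1$, so that $\abs{\theta}\le R$ here, and express $f^\mu$ by its Fourier transform $\widehat{f^\mu}(\lambda,\theta)$ in $r$. For each sign of $\lambda$, the map $(\lambda,\theta)\mapsto\xi=-\lambda(1+\abs{\theta}^2)\omega(\theta)$ is injective, with $\abs{\xi}\approx\abs{\lambda}$ and Jacobian $\approx\lambda^2$. By Plancherel,
$$
\norm{(G\circ\Phi_\mu)[t]}_{\dot H^{s-1}\times\dot H^{s-2}}^2\lesssim\iint\abs{\widehat{f^\mu}(\lambda,\theta)}^2\abs{\lambda}^{2s-4}\,d\lambda\,d\theta=C\mu^{-2m(2-s)-1},
$$
where $C<\infty$ because $s>3/2$. By \eqref{mChoice}, the part $\mu\ge1$ of the integral \eqref{Vdef} converges in $C(\R;\dot H^{s-1}\times\dot H^{s-2})$. The part $\mu\le1$ is smooth on $\R^{1+3}$. So $V$ extends to a free wave on $\R^{1+3}$ with data in $H^{s-1}_{\mathrm{loc}}\times H^{s-2}_{\mathrm{loc}}$.

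By elliptic regularity we can choose $(v_0,v_1)\in\Hs^s$ with $v_1=V(0)$ and $\Delta v_0=\partial_tV(0)$ for $\abs{x}<3$. Let $v$ be the free wave with data $(v_0,v_1)$. Then $\partial_tv-V$ is a free wave whose data vanish for $\abs{x}<3$, so it vanishes in $\Gamma$.
\end{proof}

\subsection{Choice of $v$}
Introduce the self-similar variable
$$
y=(y_0,y_1,y_2)=(a/b^m,\,z/b^n).
$$
By homogeneity $V_\gamma[f]$ is $b^{-\gamma}$ times a function of $y$, namely its restriction to $b=1$. We call this function its \emph{profile}. It is smooth in the region $y_0>y_1^2+y_2^2$. Set
$$
y^*=(1/m,1/n,0),\qquad p^*=(1,-2,0),\qquad E=\diag(m,n,n).
$$
The point $y^*$ lies in that region since $n^2>m$, and $Ey^*=(1,1,0)$. From now on $\partial_0,\partial_1,\partial_2$ and $\nabla$ denote derivatives in $y$.

For $\gamma=2$, the wave equation says that the profile $W$ satisfies
$$
4\partial_0(2+Ey\cdot\nabla)W+(\partial_1^2+\partial_2^2)W=0.
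$$
At $y^*$ this becomes
\begin{equation}\label{Constraint}
\bigl[(2\partial_0+\partial_1)^2+\partial_2^2+4(m+2)\partial_0\bigr]W(y^*)=0.
\end{equation}
This is the only restriction on the Taylor polynomial of degree two.

\begin{lemma}\label{Lemma-jet}
Every real $2$-jet at $y^*$ which satisfies \eqref{Constraint} is the jet of the profile of some $V_2[f]$.
\end{lemma}

\begin{proof}
The attainable jets form a linear space. Suppose it is annihilated by $\ell_0+\ell_1(\nabla)+\ell_2(\nabla)$, where $\ell_j$ is a homogeneous polynomial of degree $j$. We must show that this operator is a multiple of the one in \eqref{Constraint}.

At the point $b=1$, $y=y^*$, the function $\phi_\theta\circ\Phi_\mu$ has $y$-gradient $(\mu^m,-2\mu^n\theta)$ and value
$$
r(\mu)=\frac{\mu^m}m-\frac{2\theta_1\mu^n}n+\abs{\theta}^2\mu.
$$
Note that $r'(\mu)=\abs{\theta-\mu^{n-1}e_1}^2$, where $e_1=(1,0)$. Put $\pi_j(\mu)=\mu\,\ell_j(\mu^m,-2\mu^n\theta)$. Taking $f=f_1(r)f_2(\theta)$ with $f_2$ arbitrary, we find that
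$$
\sum_{j=0}^2\int_0^\infty\pi_j(\mu)f_1^{(j)}(r(\mu))\,d\mu=0
$$
for all $\theta\ne0$ and all $f_1\in C_c^\infty(0,\infty)$. Let $\theta_2\ne0$. Then $r'>0$ on $[0,\infty)$ and $r$ is a diffeomorphism of $(0,\infty)$, so integration by parts gives
$$
\left(\frac{\pi_1-(\pi_2/r')'}{r'}\right)'=\ell_0\,\mu .
$$
The polynomials $\pi_1$ and $\pi_2$ vanish at least to second order at $\mu=0$. Hence
\begin{equation}\label{JetId}
(\pi_2/r')'=\pi_1-\tfrac12\ell_0\,\mu^2r'.
\end{equation}
Integrating over $0\le\mu\le1$, we see that $\ell_2(1,-2\theta)/\abs{\theta-e_1}^2$ is a polynomial in $\theta$. By comparison of degrees it is constant. The principal symbol in \eqref{Constraint} equals $4\abs{\theta-e_1}^2$ at $(1,-2\theta)$. So after subtracting a multiple of the operator in \eqref{Constraint} we may assume $\ell_2=0$. Then \eqref{JetId} at $\mu=1$ reads $\ell_1(1,-2\theta)=\frac12\ell_0\abs{\theta-e_1}^2$, which forces $\ell_0=0$ and $\ell_1=0$.
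\end{proof}

Let $A=E+\frac12I=\diag(A_0,A_1,A_1)$, so that $A_0=m+\frac12$ and $A_1=\frac m2+1$. The shape of the beam will be governed by a quadratic Hamiltonian
$$
Q(Y,\eta)=AY\cdot\eta+\tfrac14(2\eta_0+\eta_1)^2+\tfrac14\eta_2^2+\tfrac12\sum_{j=0}^2c_jY_j^2
$$
on $\R^3\times\R^3$, and we need its flow to be stable.

\begin{lemma}\label{Lemma-stable}
There are real $c_0,c_1,c_2$ with
\begin{equation}\label{cConstraint}
4c_0+c_1+c_2=4(m+1)(m+2)
\end{equation}
for which the Hamiltonian flow of $Q$ is a bounded group of matrices.
\end{lemma}

\begin{proof}
With $\zeta=2\eta_0+\eta_1$, Hamilton's equations are
$$
\dot Y=AY+(\zeta,\zeta/2,\eta_2/2),\qquad\dot\eta=-A\eta-(c_0Y_0,c_1Y_1,c_2Y_2).
$$
Their characteristic polynomial is
$$
\Bigl[(\lambda^2-A_0^2)(\lambda^2-A_1^2)+2c_0(\lambda^2-A_1^2)+\tfrac12c_1(\lambda^2-A_0^2)\Bigr]\bigl(\lambda^2-A_1^2+\tfrac12c_2\bigr).
$$
Let $\nu_0,\nu_1,\nu_2$ be distinct positive numbers. Since $A_0^2\ne A_1^2$, we can choose the $c_j$ so that the two factors equal $(\lambda^2+\nu_0)(\lambda^2+\nu_1)$ and $\lambda^2+\nu_2$. The eigenvalues are then simple and imaginary, so the flow is bounded. Comparing the coefficients of $\lambda^4$, we get
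$$
\nu_0+\nu_1+\nu_2=\tfrac12(4c_0+c_1+c_2)-A_0^2-2A_1^2 .
$$
Thus \eqref{cConstraint} holds if we take the $\nu_j$ with sum $\frac12m^2+3m+\frac74$, which is positive.
\end{proof}

Fix these $c_j$. By Lemma~\ref{Lemma-jet} there is a wave $V_2[f]$ whose profile $W$ satisfies
\begin{equation}\label{Wjet}
W(y^*)=0,\qquad\nabla W(y^*)=-4(E+I)p^*,\qquad\nabla^2W(y^*)=4\diag(c_0,c_1,c_2).
\end{equation}
Indeed, here $\partial_0W(y^*)=-4(m+1)$, so \eqref{Constraint} is the same as \eqref{cConstraint}. Next, put $\kappa=(m+1)(k+1)$. For a suitable $\tilde f\ge0$ the profile $U$ of $V_1[\tilde f]$ is positive at $y^*$. We multiply $\tilde f$ by a constant so that
\begin{equation}\label{Uvalue}
U(y^*)=4\kappa+1.
\end{equation}
Now set
$$
V=V_1[\tilde f]+iV_2[f]=b^{-1}U(y)+ib^{-2}W(y).
$$
By Lemma~\ref{Lemma-waves}, $V$ satisfies \eqref{Vbounds}, and $V=\partial_tv$ in $\Gamma$ for a complex free wave $v$ with $v[\cdot]\in C(\R;\Hs^s)$.

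\subsection{The equation near $y^*$}
Put
$$
\tau=\log b,\qquad\varepsilon=b^{1/2},\qquad y=y^*+\varepsilon Y,
$$
and let $D=-i\nabla_Y$ and $P=(P_0,P_1,P_2)=p^*+\varepsilon D$. Consider functions of the form $e^{ip^*\cdot Y/\varepsilon}\psi(\tau,Y)$. On the amplitude $\psi$, the operator $(b^m\partial_a,b^n\nabla_z)$ acts as $i\varepsilon^{-2}P$, and $b\partial_b$ acts as
$$
\mathcal T=\partial_\tau-\tfrac i2Y\cdot D-i\varepsilon^{-2}\bigl(\varepsilon p^*\cdot Y+Ey\cdot P\bigr).
$$
Hence $b^{m+1}L_V$ acts as $4i\varepsilon^{-2}\mathcal L$, where
$$
\mathcal L=P_0\mathcal T-\tfrac i4\varepsilon^{-2}(P_1^2+P_2^2)-\tfrac14\bigl(U(y)+i\varepsilon^{-2}W(y)\bigr)\bigl(P_0-i\varepsilon^{2m}\mathcal T\bigr).
$$
Taylor expansion of $U$ and $W$ at $y^*$ turns $\mathcal L$ into a formal series $\sum_{j\ge-2}\varepsilon^j\mathcal L_j$. Each $\mathcal L_j$ is a differential operator in $(\tau,Y)$ whose coefficients are polynomials in $Y$. We claim that
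\begin{equation}\label{Leading}
\mathcal L_{-2}=\mathcal L_{-1}=0,\qquad\mathcal L_0=\partial_\tau-i\widehat Q-\kappa,
\end{equation}
where $\widehat Q$ is the Weyl quantization of $Q$.

The operator $P_0=1+\varepsilon D_0$ has a formal inverse $1+O(\varepsilon)$, so it is enough to check \eqref{Leading} for $P_0^{-1}\mathcal L$. The term containing $\varepsilon^{2m}\mathcal T$ is $O(\varepsilon^{2m-4})$, so
$$
P_0^{-1}\mathcal L=\partial_\tau-\tfrac i2Y\cdot D-\tfrac14U(y^*)-i\varepsilon^{-2}\mathcal R+O(\varepsilon),
$$
where
$$
\mathcal R=\varepsilon p^*\cdot Y+Ey\cdot P+\tfrac14P_0^{-1}(P_1^2+P_2^2)+\tfrac14P_0^{-1}WP_0 .
$$
We have $P_1=-2P_0+\varepsilon(2D_0+D_1)$ and $[W,P_0]=i\varepsilon^2(\partial_0W)(y)$. Together with \eqref{Wjet}, this gives
\begin{align*}
Ey\cdot P&=-1+\varepsilon(Ep^*\cdot Y+D_0+D_1)+\varepsilon^2EY\cdot D,\\
\tfrac14P_0^{-1}(P_1^2+P_2^2)&=1-\varepsilon(D_0+D_1)+\tfrac14\varepsilon^2\bigl((2D_0+D_1)^2+D_2^2\bigr)+O(\varepsilon^3),\\
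\tfrac14P_0^{-1}WP_0&=-\varepsilon(E+I)p^*\cdot Y+\varepsilon^2\Bigl(\tfrac12\sum c_jY_j^2-i(m+1)\Bigr)+O(\varepsilon^3).
\end{align*}
The terms of order $1$ and $\varepsilon$ in $\mathcal R$ cancel. Moreover $AY\cdot D$ is the Weyl quantization of $AY\cdot\eta$ plus the constant $\frac i2\operatorname{tr}A=i(m+\frac54)$. Therefore
$$
\mathcal L_0=\partial_\tau-i\widehat Q+\bigl(m+\tfrac54\bigr)-(m+1)-\tfrac14U(y^*),
$$
and \eqref{Leading} follows from \eqref{Uvalue}.

\subsection{Construction of $w$}
The unitary group $e^{i\tau\widehat Q}$ preserves $\mathcal S(\R^3)$. Conjugation by it transforms the operators $(Y,D)$ linearly, according to the Hamiltonian flow of $Q$; see \cite[Chapter~4]{F}. By Lemma~\ref{Lemma-stable} the group is therefore bounded on $\mathcal S(\R^3)$, uniformly in $\tau\in\R$.

Let $\mathcal B$ be the space of smooth functions $\psi(\tau,Y)$ on $(-\infty,1]\times\R^3$ such that all $Y^\alpha\partial_Y^\beta\partial_\tau^l\psi$ are bounded. It contains
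$$
\psi_0=e^{i\tau\widehat Q}\bigl(e^{-\abs{Y}^2}\bigr)
$$
and is preserved by each $\mathcal L_j$. For $j\ge1$ and $h\in\mathcal B$, the equation $(\partial_\tau-i\widehat Q+j/2)\psi=h$ has the solution
\begin{equation}\label{Solve}
\psi(\tau)=\int_0^\infty e^{-j\tau'/2}e^{i\tau'\widehat Q}h(\tau-\tau')\,d\tau'\in\mathcal B .
\end{equation}

By \eqref{Leading}, the formal equation $\mathcal L\bigl(b^\kappa\sum_{j\ge0}\varepsilon^j\psi_j\bigr)=0$ holds at leading order. At order $j\ge1$ it takes the form $(\partial_\tau-i\widehat Q+j/2)\psi_j=h_j$, where $h_j\in\mathcal B$ is determined by $\psi_0,\dots,\psi_{j-1}$. So \eqref{Solve} defines all $\psi_j\in\mathcal B$ recursively. Borel summation, that is, cutting off the $j$th term to sufficiently small $\varepsilon$, gives $\psi\in\mathcal B$ such that
$$
\varepsilon^{-J}\Bigl(\psi-\sum_{j<J}\varepsilon^j\psi_j\Bigr)\in\mathcal B\qquad\text{for all }J.
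$$

Let $\chi$ be a smooth cutoff, equal to $1$ near $y^*$ and supported in a closed ball contained in $\{y_0>y_1^2+y_2^2\}$. Define
$$
w_1=\chi(y)\,b^\kappa e^{ip^*\cdot Y/\varepsilon}\psi(\tau,Y)\quad\text{in }\Gamma,
$$
and extend $w_1$ by zero to $[0,1]\times\R^3$. On its support $t\approx b$ and $\sigma\approx b^{m+1}$, so the support meets $\{\abs{x}=t\}$ only at the origin. Each space-time derivative costs at most a factor $b^{-m-1}$, so
$$
\abs{\partial_{t,x}^\alpha w_1}\le C_\alpha b^{\kappa-(m+1)\abs{\alpha}}.
$$
By the choice of $\kappa$, it follows that $w_1\in C^k([0,1]\times\R^3)$.

The error $L_Vw_1$ is flat. To see this, note that the terms in which $\chi$ is differentiated are supported where $\abs{Y}\gtrsim1/\varepsilon$, and there $\psi$ and its derivatives are $O(\varepsilon^J)$ for all $J$. In the remaining term the formal expansion vanishes. The Taylor remainders of order $J$ of $U$ and $W$ are $O(\varepsilon^J\angles{Y}^J)$ on the support of $\chi$, together with their $(\tau,Y)$ derivatives, and the powers of $Y$ are absorbed by the decay of $\psi$. So every space-time derivative of $L_Vw_1$ is $O(b^N)$, and hence $O(\sigma^N)$, for all $N$.

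By Lemma~\ref{Lemma-flat} there is a flat function $w_2$ with $L_Vw_2=-L_Vw_1$. Set $w=w_1+w_2$. Then $w\in C^k([0,1]\times\R^3)$, and $w$ is supported in $\{\abs{x}\le t\}$. The equation $\square w=\partial_tv\,\partial_tw$ holds in $\Gamma$ because $\partial_tv=V$ there, and both sides vanish for $\abs{x}>t$. Both sides are locally integrable functions, so the equation holds on $[0,1]\times\R^3$.

Finally, $\psi_0(\tau)$ has constant nonzero $L^2$ norm and is bounded in $\mathcal S(\R^3)$. Hence there is $R$ such that $\sup_{\abs{Y}\le R}\abs{\psi_0(\tau,Y)}\gtrsim1$ for all $\tau$. For every small $b$ there is consequently a point of $\Gamma$ with $t\approx b$ at which $\abs{w_1}\gtrsim b^\kappa$, whereas $\abs{w_2}\lesssim b^{\kappa+1}$. So $w$ does not vanish identically on any slab $[0,T]\times\R^3$, and the proof of Theorem~\ref{Thm-non} is complete.

\end{document}
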